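\documentclass[authoryear]{elsarticle}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\simplex}{{\Delta_p}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\Aset}{\mathcal{A}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\Ar}{\hat{A}_n^{\mathrm{R}}}
\newcommand{\etaeff}{\eta_{\mathrm{eff}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\begin{frontmatter}
\title{Efficient nonparametric estimation of an extreme-value copula in arbitrary dimensions}
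\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Gudendorf and J.~Segers [Journal of Multivariate Analysis 102 (2011) 37--47] estimate the Pickands dependence function of an extreme-value copula by a least-squares intercept. For known margins and under a non-singularity condition, their estimator has the least asymptotic variance in the Cap\'era\`a--Foug\`eres--Genest family. We determine the optimum among all regular estimators and show how to attain it.

The main step is a description of the tangent space of the model, valid for every spectral measure. It implies that the intercept of a ridge regression with a growing number of regressors yields a semiparametrically efficient estimator in the space of continuous functions on the simplex. For known margins this holds in every dimension and for every extreme-value copula. The asymptotic variance is strictly below that of the least-squares estimator wherever the latter is positive, and all shape constraints can be imposed without changing the limit. For unknown margins, a rank-based version is efficient under a finite-information condition, while without any condition regular estimators need not exist. We also prove the conjecture of Gudendorf and Segers on their non-singularity condition.
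\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{S:intro}

Consider an iid sample $X_1, \ldots, X_n$ from a $p$-variate distribution with continuous margins $F_1, \ldots, F_p$ and an extreme-value copula
\[
  C(u) = \exp\{-\ell(y)\}, \qquad y_j = -\log u_j, \qquad \ell(y) = |y| \, A(y/|y|),
\]
where $|y| = \sum_j |y_j|$. The parameter of interest is the Pickands dependence function $A$, defined on $\simplex = \{w \in [0,1]^p : |w| = 1\}$. It ranges over an infinite-dimensional convex subset $\Aset$ of the space $\cont(\simplex)$ of continuous functions with the supremum norm.

The classical estimators are those of \cite{P81} and \cite{CFG97}. The second one, the CFG-estimator, was extended to $p \ge 3$ by \cite{ZWP08}. It involves $p$ weight functions. For known margins, \citet[Theorem~3.2]{GS11} proved that an ordinary least-squares (OLS) intercept behaves in $\cont(\simplex)$ like the CFG-estimator with the best weights, provided that a certain covariance matrix is invertible. Rank-based estimators, for unknown margins, were studied by \cite{GeS09}, \cite{GS12} and \cite{M17}. Larger weighted families were proposed by \cite{BDV11}, \cite{BBD13} and \cite{PQY13}, and the first of these papers shows that a good choice of weight improves on the rank-based CFG-estimator. These optimality results are all relative to a family of estimators. Efficiency in parametric submodels is treated by \cite{DEO16}. To our knowledge, the information bound in the full model has been neither determined nor attained, even for $p = 2$.

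For known margins we solve this problem with no condition on the copula. We identify the tangent space (Theorem~\ref{T:tangent}) and construct an estimator that attains the bound of the convolution theorem in $\cont(\simplex)$ (Theorem~\ref{T:main}). It can be modified to take values in $\Aset$ (Corollary~\ref{C:shape}). It has strictly smaller asymptotic variance than the OLS-estimator wherever that variance is positive (Proposition~\ref{P:strict}).

For unknown margins the unrestricted statement is false: at a kink of $A$ there is in general no regular estimator (Proposition~\ref{P:kink}). We prove efficiency under a finite-information condition that covers the logistic, asymmetric logistic and H\"usler--Reiss models. The limit theorem and the strict gain over the CFG-estimator need only a weaker Lipschitz condition. We do not settle efficiency with unknown margins for differentiable $A$ outside the finite-information class.

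Reaching a bound through a growing number of moment restrictions is an old idea \citep{Ch87}. See \cite{CF00} for its ridge form, \cite{PS02} for known margins and \cite{PS19} for control variates. The difficulty here is to show that the restrictions exhaust the information in the model when the spectral measure may be singular. We do this by thinning the Poisson process that generates the observations.

Section~\ref{S:bound} derives the bound, Section~\ref{S:ridge} presents the estimator, and Section~\ref{S:comp} compares it with earlier ones. The proofs for these sections are in Appendices~A, B and~C.

\section{The information bound}
\label{S:bound}

Put $U_{ij} = F_j(X_{ij})$ and $Y_{ij} = -\log U_{ij}$, and drop the index $i$ for a generic observation. Inequalities, minima and maxima of vectors are componentwise, $\1 = (1, \ldots, 1)$, and $e_1, \ldots, e_p$ are the unit vectors. The law $P$ of $Y$ is given by $P(Y > y) = e^{-\ell(y)}$ for $y \in [0,\infty)^p$. We write $L^2_0$ for the centered elements of $L^2(P)$, with inner product $\langle \cdot, \cdot \rangle$ and norm $\|\cdot\|$, and $\GG_n$ for the empirical process. ``Homogeneous'' means positively homogeneous of degree one.

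We take the spectral measure $H$ on $\sph = \{s \in [0,1]^p : \max_j s_j = 1\}$. It is a finite measure, arbitrary except for the constraints $\int s_j \, dH = 1$, and $\ell = \ell_1$ in the notation
\[
  \ell_h(y) = \int_\sph \max_j (y_j s_j) \, h(s) \, H(ds), \qquad h \in L^1(H).
\]
The exponent measure $\Lambda$ is $dr \, H(ds)$ on $(0,\infty) \times \sph$, where $(r,s)$ is identified with $x = r/s = (r/s_1, \ldots, r/s_p) \in (0,\infty]^p$. Thus $r = \min_j x_j$ and $\ell_h(y) = \int_{\{x \not> y\}} h \, d\Lambda$.

We consider two models, in both of which $A$ ranges over all of $\Aset$. In the first the margins are known. In the second they are arbitrary continuous distributions. Only for the second model do we use the following conditions on the partial derivatives $\dot\ell_j$, each required for all $j$.
\begin{itemize}
\item[(L)] On $\{y \in [0,\infty)^p : y_j > 0\}$, the derivative $\dot\ell_j$ exists and $y_j \dot\ell_j(y)$ is Lipschitz.
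\item[(S)] On the same set, $\dot\ell_j$ exists and $y_j \dot\ell_j(y) = \ell_{h_j}(y)$ for some $h_j \in L^2(H)$.
\end{itemize}
Clearly (S) implies (L). Where $y_j = 0$, we read $\dot\ell_j$ as a right derivative.

The influence function of the empirical distribution function of $U$, or of the empirical copula, at the point $e^{-y}$ is
\begin{equation}
\label{E:phi}
  \varphi_y = \ind\{Y \ge y\} - e^{-\ell(y)}
  - \Bigl[ \sum_{j=1}^p \dot\ell_j(y) \, e^{y_j - \ell(y)} \bigl( \ind\{Y_j \ge y_j\} - e^{-y_j} \bigr) \Bigr]_*.
\end{equation}
Here and below, \emph{a term $[\,\cdots]_*$ is present only when the margins are unknown}. For $g \in L^2_0$ put $G_g(y) = E[g(Y) \mid Y > y]$ and
\begin{equation}
\label{E:D}
  Dg(y) = -e^{\ell(y)} \langle g, \varphi_y \rangle
  = -G_g(y) + \Bigl[ \sum_{j=1}^p \dot\ell_j(y) \, G_g(y_j e_j) \Bigr]_*.
\end{equation}
The function $Dg$ is continuous. Define the closed subspace
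\[
  T = \{ g \in L^2_0 : Dg \text{ is homogeneous and } Dg(e_1) = \cdots = Dg(e_p) = 0 \},
\]
and let $\Pi$ be the orthogonal projection onto $T$.

A \emph{path} is a family of laws $(P_t)_{0 \le t < t_0}$ in the model that starts at the true law and is differentiable in quadratic mean at $t = 0$. Its score is written as a function of $Y$, and its dependence functions as $A_t$ and $\ell_t$.

\begin{theorem}[Tangent space]
\label{T:tangent}
(i) Let the margins be known, or let them be unknown and (L) hold. The score $g$ of any path belongs to $T$, and $(A_t - A)/t \to Dg$ in $\cont(\simplex)$ as $t \downarrow 0$.

(ii) Let the margins be known, or let them be unknown and (S) hold. Then $T$ has a dense linear subspace $T_0$ consisting of scores of paths.
\end{theorem}

Call $f \in L^2_0$ a \emph{gradient} at $w \in \simplex$ if $\langle f, g \rangle = Dg(w)$ for all $g \in T$. By \eqref{E:D} gradients exist, and they all have the same projection
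\[
  f_w = -e^{A(w)} \, \Pi \varphi_w .
\]
Let $\etaeff$ be the centered Gaussian process on $\simplex$ with covariance $\langle f_v, f_w \rangle$. It has a continuous version, by Theorem~\ref{T:main}.

An estimator $\hat A_n$ is \emph{regular} if, for every path, $\sqrt n (\hat A_n - A_{1/\sqrt n})$ converges weakly under sampling from $P_{1/\sqrt n}$ to a tight limit that does not depend on the path. Theorem~\ref{T:tangent} provides a linear space of scores on which the parameter has the continuous linear derivative $D$. These are the hypotheses of the convolution theorem \citep[Theorem~3.11.2]{VW96}, whose conclusion is as follows.

\begin{corollary}[Information bound]
\label{C:bound}
In the setting of Theorem~\ref{T:tangent}(ii), the limit of every regular estimator of $A$ is distributed as the sum of $\etaeff$ and an independent process. Likewise, the limit of every regular estimator of $A(w)$ has variance at least $\|f_w\|^2$.
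\end{corollary}

A regular estimator with limit $\etaeff$ is then called \emph{efficient}. For unknown margins, some smoothness is indispensable.

\begin{proposition}[Kinks]
\label{P:kink}
Let the margins be unknown, and suppose that no bivariate margin of $C$ is comonotone. If $\ell$ is not differentiable at a point $w \in \simplex \cap (0,1)^p$, then no estimator of $A(w)$ is regular.
\end{proposition}

\begin{remark}[The two conditions]
Condition (L) follows from Assumption~2 of \cite{GS12}, which requires continuous first and second derivatives with $\max(y_j, y_k) |\ddot\ell_{jk}(y)|$ bounded.

Condition (S) says that $\Lambda$ has finite Fisher information, per unit of radius, for a change of scale in one coordinate. Suppose that on each face $\{x : x_j < \infty \text{ iff } j \in I\}$ the measure $\Lambda$ vanishes or has a positive $C^1$ density $\lambda_I$. On that face put $h_j = 1 + x_j \partial_j \log \lambda_I$ for $j \in I$ and $h_j = 0$ otherwise. This is a function of $s$ alone. If $h_j \in L^2(H)$, the substitution $x_j \mapsto e^t x_j$ in $\ell(y) = \Lambda\{x \not> y\}$ gives (S). The $h_j$ are bounded in the logistic and asymmetric logistic models, including those simulated in \cite{GS11}. In the non-degenerate H\"usler--Reiss model they are affine in the ratios $\log(x_j/x_k)$, and hence square integrable.
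\end{remark}

\section{The ridge estimator}
\label{S:ridge}

Let $\hat U_{ij} = U_{ij}$ if the margins are known. Otherwise let $\hat U_{ij}$ be the rank of $X_{ij}$ among $X_{1j}, \ldots, X_{nj}$, divided by $n+1$. With the convention $u^{1/0} = 0$, put
\[
  V_i(w) = \max_j \hat U_{ij}^{1/w_j}, \qquad \hat\mu_k(w) = \frac1n \sum_{i=1}^n V_i(w)^k, \qquad k = 1, 2, \ldots
\]
Since $\xi(w) = \min_j Y_j / w_j$ is exponential with rate $A(w)$, these statistics estimate
\begin{equation}
\label{E:mu}
  \mu_k(w) = \frac{A(w)}{k + A(w)} = \chi_k\bigl(\mu_1(w)\bigr), \qquad \chi_k(z) = \frac{z}{z + k(1-z)}.
\end{equation}
The case $k = 1$ underlies the madogram estimator \citep{M17}. We improve $\hat\mu_1(w)$ by using the identities \eqref{E:mu} for all $k$ and at all points of the simplex.

First we define pseudo-values with sample mean $\hat\mu_k(w)$:
\begin{equation}
\label{E:Z}
  Z_{ik}(w) = V_i(w)^k - \Bigl[ \sum_{j=1}^p \frac{k \, \hat\ell_j(w)}{b_j} \Bigl( \hat U_{ij}^{b_j/w_j} - \frac1n \sum_{l=1}^n \hat U_{lj}^{b_j/w_j} \Bigr) \Bigr]_*.
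\end{equation}
The starred term uses the pilot estimator $\bar A(w)$, which is $\hat\mu_1(w)/\{1 - \hat\mu_1(w)\}$ truncated to $[\max_j w_j, 1]$, and its homogeneous extension $\bar\ell$. We take $b_j = k + \bar A(w) - w_j$, and $\hat\ell_j(w)$ is $n^{1/4} \{\bar\ell(w + n^{-1/4} e_j) - \bar\ell(w)\}$ truncated to $[0,1]$.

Each pair $(k,v)$ with $k \ge 2$ and $v \in \simplex \cap \mathbb{Q}^p$ gives a regressor
\begin{equation}
\label{E:W}
  Z_{ik}(v) - \chi_k\bigl(\hat\mu_1(v)\bigr) - \chi_k'\bigl(\hat\mu_1(v)\bigr) \{ Z_{i1}(v) - \hat\mu_1(v) \}.
\end{equation}
For known margins we add the $p$ regressors $U_{ij} - 1/2$. Fix any enumeration of this countable collection, and let $W_i \in \RR^{q_n}$ contain its first $q_n$ members. Let $(\hat\beta_0(w), \hat\beta(w))$ minimize
\begin{equation}
\label{E:ridge}
  \frac1n \sum_{i=1}^n \{ Z_{i1}(w) - \beta_0 - \beta^\top W_i \}^2 + \lambda_n \, \beta^\top \beta ,
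\end{equation}
where the deterministic sequences $q_n$ and $\lambda_n > 0$ satisfy
\begin{equation}
\label{E:tuning}
  q_n \to \infty, \qquad \lambda_n \to 0, \qquad q_n / \lambda_n = O(n^{1/11}).
\end{equation}
The \emph{ridge estimator} is $\Ar(w) = \tilde\mu(w) / \{1 - \tilde\mu(w)\}$, where $\tilde\mu(w)$ is $\hat\beta_0(w)$ truncated to $[0, 3/4]$. It is continuous in $w$. Let $\hat\sigma_n^2(w)$ be $\{1 + \Ar(w)\}^4$ times the mean squared residual in \eqref{E:ridge}.

\begin{theorem}[Ridge estimator]
\label{T:main}
Assume \eqref{E:tuning}. Let the margins be known and $A \in \Aset$ be arbitrary, or let them be unknown and (L) hold. Then $\Ar$ is regular,
\[
  \sqrt n (\Ar - A) \dto \etaeff \quad \text{in } \cont(\simplex),
\]
and $\sqrt n \{\Ar(w) - A(w)\} = \GG_n f_w + o_P(1)$ for every $w$. Moreover,
\[
  \sup_{w \in \simplex} \bigl| \hat\sigma_n^2(w) - \|f_w\|^2 \bigr| = o_P(1).
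\]
In particular, for known margins $\Ar$ is efficient at every extreme-value copula, and for unknown margins it is efficient at every extreme-value copula satisfying (S).
\end{theorem}

The $L^2$-projection of an estimator onto $\Aset$ converges to the projection of the original limit onto a tangent cone \citep{FGS08, GS12}. For an efficient estimator, imposing the constraints has no first-order effect, even in the supremum norm.

\begin{corollary}[Shape constraints]
\label{C:shape}
In the setting of Theorem~\ref{T:tangent}(ii), assume \eqref{E:tuning} and let $\hat A_n \in \Aset$ be any estimator with
\[
  \|\hat A_n - \Ar\|_\infty \le \inf_{A' \in \Aset} \|A' - \Ar\|_\infty + o_P(n^{-1/2}).
\]
Then $\|\hat A_n - \Ar\|_\infty = o_P(n^{-1/2})$. Hence $\hat A_n$ is a genuine Pickands dependence function and is efficient.
\end{corollary}

\begin{remark}[Tuning]
The same sequences $q_n$ and $\lambda_n$ work for all copulas covered by Theorem~\ref{T:main}. The exponent in \eqref{E:tuning} has not been optimized. Our results are asymptotic, and we make no claim about small samples.
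\end{remark}

\section{Comparison with the CFG- and OLS-estimators}
\label{S:comp}

The Pickands, CFG, madogram and minimum-distance estimators of $A(w)$ have influence functions of the form
\begin{equation}
\label{E:ray}
  -\int_0^\infty \omega(t) \, \varphi_{tw} \, dt, \qquad \text{with } \int_0^\infty \omega(t) \, t \, e^{-tA(w)} \, dt = 1.
\end{equation}
For the CFG-estimator, $\omega(t) = A(w)/t$ \citep[Theorem~1]{GS12}. By \eqref{E:D}, the functions \eqref{E:ray} are gradients at $w$. Corrections at the vertices add multiples of gradients at the $e_j$, which are orthogonal to $T$. So none of these estimators has asymptotic variance below $\|f_w\|^2$. This includes the OLS-estimator, whose influence function is the centered version of
\[
  -A(w) \Bigl\{ \log \xi(w) - \sum_{j=1}^p a_j(w) \log Y_j \Bigr\}
\]
with the variance-minimizing weights $a_j(w)$.

\begin{proposition}[Strict gain]
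\label{P:strict}
In the setting of Theorem~\ref{T:main}, let $f \ne 0$ be a gradient at $w$ with $|f| \le K (1 + \sum_j |\log Y_j|)$ for some constant $K$. Then $\|f_w\| < \|f\|$. In particular, $\Ar(w)$ has strictly smaller asymptotic variance than the OLS-estimator (known margins) and the rank-based CFG-estimator (unknown margins), unless the variance of the estimator in question is zero.
\end{proposition}

\begin{remark}[Independence]
If $A \equiv 1$, then $H$ consists of unit masses at the $e_j$, and (S) holds. The paths constructed in Appendix~A all leave $A$ unchanged, so $f_w = 0$ for all $w$. In both models, therefore, $\|\Ar - 1\|_\infty = o_P(n^{-1/2})$. By contrast, the OLS-estimator has a non-degenerate limit away from the vertices. This is a nonparametric counterpart of the infinite Fisher information at independence found in parametric models by \cite{T88}.
\end{remark}

The OLS-estimator requires the covariance matrix $\Sigma$ of $(\log Y_1, \ldots, \log Y_p)$ to be invertible. The following characterization is due to \cite{S07} for $p = 2$ and was conjectured for general $p$ in \citet[Remark~3.3]{GS11}.

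\begin{proposition}[Non-singularity]
\label{P:Sigma}
The matrix $\Sigma$ is singular if and only if some bivariate margin of $C$ is comonotone.
\end{proposition}

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Proofs for Section~\ref{S:bound}}

We write $\lesssim$ for an inequality up to a constant depending only on $C$. Let $N$ be a Poisson process with intensity $\Lambda$, and realize $Y$ as the componentwise minimum of its points. Given $Y > y$, the process $N$ is Poisson with intensity $\ind\{x > y\} \Lambda(dx)$. We use the Mecke formula $E \sum_{x \in N} f(x, N \setminus \{x\}) = \int E f(x, N) \, \Lambda(dx)$ and its multivariate form \citep[Chapter~4]{LP18}.

Let $N^+$ be the set of points that attain some coordinate of $Y$; these are the extremal functions of \cite{DE13}. Almost surely there are at most $p$ of them. For $h \in L^2(H)$, with norm $\|h\|_H$, define
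\[
  Bh = E \Bigl[ \sum_{(r,s) \in N^+} h(s) \Bigm| Y \Bigr] - \ell_h(Y).
\]

\begin{lemma}[Score operator]
\label{L:B}
(a) For each $j$, $E[(Bh)^2 \mid Y_j] \lesssim \|h\|_H^2 (1 + Y_j)^2$.

(b) $G_{Bh} = -\ell_h$. In particular, $B$ is a bounded operator from $L^2(H)$ into $L^2_0$.

(c) Let $h$ be bounded, and let $P_t$ be the law of $Y$ when $H$ is replaced by $(1 + th)H$. If $\inf(1 + th) > 0$, then $P_t$ is equivalent to $P$. The family $P_t$ is differentiable in quadratic mean at $0$ with score $Bh$.
\end{lemma}

\begin{proof}
(a) For $\phi \ge 0$, apply the Mecke formula and split according to whether $x_j \le Y_j$:
\begin{align*}
  E \Bigl[ \phi(Y_j) \sum_{N^+} h^2 \Bigr]
  &= \int E[ \phi(Y_j \wedge x_j) \, \ind\{x \not> Y\} ] \, h^2 \, d\Lambda \\
  &\le E[\phi(Y_j)] \int s_j h^2 \, dH + E[\phi(Y_j) \, \ell_{h^2}(Y)].
\end{align*}
Also $(\sum_{N^+} h)^2 \le p \sum_{N^+} h^2$, $\ell_{h^2}(y) \le \|h\|_H^2 |y|$ and $\ell_h(y)^2 \lesssim \|h\|_H^2 |y|^2$. It remains to show that $E[Y_k^2 \mid Y_j] \lesssim (1 + Y_j)^2$. Since $\ell$ is $1$-Lipschitz in each coordinate and $\ell(y) \ge y_k$, the measure $P(Y_j \in \cdot\,, Y_k > v)$ has density at most $e^{-v}$. Hence $P(Y_k > v \mid Y_j) \le e^{Y_j - v}$, which suffices.

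(b) By the Mecke formula,
\[
  E \Bigl[ \ind\{Y > y\} \sum_{N^+} h \Bigr]
  = E \Bigl[ \ind\{Y > y\} \int_{\{x > y,\, x \not> Y\}} h \, d\Lambda \Bigr].
\]
On $\{Y > y\}$ the inner integral is $\ell_h(Y) - \ell_h(y)$.

(c) Consider configurations $x^1, \ldots, x^k$ whose minimum is finite and in which every point attains a coordinate of the minimum. By the multivariate Mecke formula, $N^+$ has density $\exp\{-\ell(x^1 \wedge \cdots \wedge x^k)\}/k!$ with respect to $\Lambda^k$ on these configurations. Therefore
\[
  \frac{dP_t}{dP} = e^{-t \ell_h(Y)} \, E \Bigl[ \prod_{N^+} (1 + th) \Bigm| Y \Bigr].
\]
The product has at most $p$ factors, and $|\ell_h(Y)| \le \|h\|_\infty |Y|$ has an exponential moment. So the density is $1 + t Bh + O(t^2)$ in $L^2(P)$, which implies differentiability in quadratic mean.
\end{proof}

The next lemma is a converse to (b) and is the central step of the paper. Its proof uses the following fact. If $N'$ is obtained from a Poisson process $N$ by retaining each point independently with probability $v$, and $\Phi$ is a centered, square-integrable function of $N'$, then
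\begin{equation}
\label{E:thin}
  E \bigl[ E[\Phi \mid N]^2 \bigr] \le v \, E[\Phi^2].
\end{equation}
To see this, write $\Phi = \sum_{k \ge 1} I_k^{N'}(\phi_k)$ as an orthogonal sum of multiple Wiener--It\^o integrals \citep[Chapter~18]{LP18}. Then use $E[I_k^{N'}(\phi_k) \mid N] = v^k I_k^N(\phi_k)$ and $E[I_k^N(\phi_k)^2] = v^{-k} E[I_k^{N'}(\phi_k)^2]$.

\begin{lemma}[Density]
\label{L:dense}
If $g \in L^2_0$ and $G = G_g$ is homogeneous, then $g$ lies in the closure of the range of $B$.
\end{lemma}

\begin{proof}
\emph{Step 1: the candidates.} Fix a Borel version of $g$. For $u > 0$ let $Y^u$ be the minimum of the points with $r > u$. Its law is that of $Y$ given $Y > u\1$. Put $g_{u,s}(y) = g((u/s) \wedge y) - g(y)$ and
\[
  h_u(s) = E[g_{u,s}(Y^u)], \qquad \vartheta(u) = \int E[g_{u,s}(Y^u)^2] \, H(ds).
\]
Then $\|h_u\|_H^2 \le \vartheta(u)$. Conditioning on the point of smallest radius gives
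\[
  \|g\|^2 = \int_0^\infty \int e^{-u \ell(\1)} \, E \bigl[ g((u/s) \wedge Y^u)^2 \bigr] \, H(ds) \, du .
\]
Moreover $E[g(Y^u)^2] \le e^{u \ell(\1)} \|g\|^2$. So $\vartheta$ is integrable on $(0,b)$ for every finite $b$. We shall show that $Bh_\tau \to g$ along a sequence $\tau \to 0$.

\emph{Step 2: homogeneity.} For $0 < a < b$, removing the points one at a time gives
\[
  g(Y^a) - g(Y^b) = \sum_{(u,s) \in N,\ a < u \le b} g_{u,s}(Y^u).
\]
Take expectations given $Y > y$, where $y \in (0,\infty)^p$. The Mecke formula applies by Step~1 and yields
\begin{gather}
\label{E:kappa}
  G(y \vee a\1) - G(y \vee b\1) = \int_a^b \kappa(u,y) \, du, \\
  \kappa(u,y) = \int \ind\{u/s > y\} \, E[g_{u,s}(Y^u) \mid Y^u > y] \, H(ds). \nonumber
\end{gather}
As $G$ is homogeneous, \eqref{E:kappa} implies that for all $y$ and $v > 0$ we have $\kappa(u,y) = \kappa(vu, vy)$ for almost every $u$. By Fubini's theorem, almost every $\tau > 0$ therefore has the following property:
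\begin{equation}
\label{E:scale}
  \text{for all rational } y, \quad \kappa(u,y) = \kappa(\tau, \tau y / u) \quad \text{for almost every } u.
\end{equation}
Near zero, $\vartheta$ is integrable and $1/\{\tau \log(1/\tau)\}$ is not. Hence there is a sequence $\tau \to 0$ satisfying \eqref{E:scale} along which
\begin{equation}
\label{E:small}
  \tau \log(1/\tau) \, \vartheta(\tau) \to 0 .
\end{equation}

Fix a small $\tau$ in this sequence, and put $R = 2 \log(1/\tau)$, $h = h_\tau$ and $\bar g_s = g_{\tau,s} - h(s)$. Use \eqref{E:kappa} and \eqref{E:scale} with $a = \tau$ and $b = R$. A rational $y < \tau\1$ gives $\int h \, dH = -G(\1)$. For rational $y$ in the box $\mathcal{B} = (\tau, R)^p$, the left side of \eqref{E:kappa} is $G(y) - R \, G(\1)$, while $\int_\tau^R \ind\{u/s > y\} \, du = R - \max_j y_j s_j$. For such $y$ we obtain
\begin{multline}
\label{E:error}
  G_{g - Bh}(y) = G(y) + \ell_h(y) \\
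  = \int_\tau^R \int \ind\{u/s > y\} \, E[\bar g_s(Y^\tau) \mid Y^\tau > \tau y/u] \, H(ds) \, du .
\end{multline}

\emph{Step 3: thinning.} For $u > \tau$, retain each point of $N$ with $r > u$ independently with probability $\tau/u$, and multiply the retained points by $\tau/u$. The result is a Poisson process with intensity $\ind\{r > \tau\} \Lambda$, so its minimum $Y^{[u]}$ has the law of $Y^\tau$. Given $Y > y$, it has the law of $Y^\tau$ given $Y^\tau > \tau y/u$. Integrate out the thinning, and put
\[
  J(u,s) = E[\bar g_s(Y^{[u]}) \mid N], \qquad \Theta = \sum_{(u,s) \in N,\ \tau < u \le R} J(u,s).
\]
By \eqref{E:thin}, $\int E[J(u,s)^2] \, H(ds) \le \tau \vartheta(\tau)/u$.

The variable $J(u,s)$ depends only on the points with $r > u$. It is thus predictable when the radius runs downwards, and the isometry for compensated Poisson integrals applies to $\Theta - \int J \, d\Lambda$, the integral being over $\tau < u \le R$. Bounding the compensator by Minkowski's inequality, we find
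\[
  E[\Theta^2]^{1/2} \le \{\tau \vartheta(\tau) \log(R/\tau)\}^{1/2} + 2 \{H(\sph) \, \tau \vartheta(\tau) R\}^{1/2}.
\]
This tends to zero by \eqref{E:small}.

By the Mecke formula, $E[\Theta \mid Y > y]$ is the right side of \eqref{E:error}. By inclusion--exclusion, $g - Bh$ and $E[\Theta \mid Y]$ then have the same $P$-integral over every rectangle with rational vertices in $\mathcal{B}$. So they agree almost surely on $\{Y \in \mathcal{B}\}$, and $\|(g - Bh) \ind\{Y \in \mathcal{B}\}\| \to 0$.

\emph{Step 4: outside the box.} We have $\|g \, \ind\{Y \notin \mathcal{B}\}\| \to 0$. By Lemma~\ref{L:B}(a),
\[
  \|Bh \, \ind\{Y \notin \mathcal{B}\}\|^2
  \lesssim \vartheta(\tau) \sum_j E[(1 + Y_j)^2 \ind\{Y_j \notin (\tau,R)\}]
  \lesssim \vartheta(\tau) (\tau + R^2 e^{-R}).
\]
As $e^{-R} = \tau^2$, this also tends to zero by \eqref{E:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tangent}]
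(i) Differentiability in quadratic mean gives $P_t = (1 + tg) P_0 + o(t)$ in total variation. For known margins, it follows that $\ell_t = \ell - t G_g + o(t)$ uniformly on bounded sets.

For unknown margins, apply Sklar's identity under $P_t$ at a point $z$ with $F_j(z_j) = e^{-y_j}$. Uniformly for bounded $y$, this gives
\[
  \ell_t(y^t) = \ell(y) - t G_g(y) + o(t), \qquad y^t_j = y_j - t G_g(y_j e_j) + o(t).
\]
The $\ell_t$ are $1$-Lipschitz, so they converge to $\ell$ locally uniformly. By convexity and (L), their one-sided $j$th partial derivatives converge to $\dot\ell_j$ uniformly on bounded subsets of $\{y_j \ge \varepsilon\}$, for every $\varepsilon > 0$. Since $G_g(y_j e_j) \to 0$ as $y_j \to 0$, we get
\[
  \ell_t(y^t) - \ell_t(y) = -t \sum_j \dot\ell_j(y) G_g(y_j e_j) + o(t)
\]
uniformly for bounded $y$.

In both models, then, $(\ell_t - \ell)/t \to Dg$ locally uniformly. The limit is homogeneous and vanishes at the $e_j$.

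(ii) \emph{Known margins.} Let $T_0$ consist of the $Bh$ with $h$ bounded and $\int s_j h \, dH = 0$ for all $j$. These are scores of paths by Lemma~\ref{L:B}(c). Let $g \in T$. By Lemma~\ref{L:dense} and the continuity of $B$, there are bounded $h^{(m)}$ with $Bh^{(m)} \to g$. Then
\[
  \int s_j h^{(m)} \, dH = -G_{Bh^{(m)}}(e_j) \to -G_g(e_j) = 0.
\]
So the $L^2(H)$-projection of $h^{(m)}$ onto the span of $s_1, \ldots, s_p$ tends to zero. Subtracting it shows that $g$ is in the closure of $T_0$.

\emph{Unknown margins.} Put $\sigma_j = Bh_j$, with $h_j$ as in (S). Lemma~\ref{L:B}(b) gives
\[
  y_j \, \partial_j P(Y > y) = E[\sigma_j \ind\{Y > y\}].
\]
Differentiate once in each logarithmic coordinate, in the sense of distributions. It follows that the $j$th derivative of the law of $\log Y$ is a finite measure with density $\sigma_j$ relative to that law. Hence $\log Y$ has a Lebesgue density $\pi$ with $\partial_j \pi = \sigma_j \pi$. As $\sigma_j \in L^2(P)$, the function $\sqrt\pi$ is in the Sobolev space $W^{1,2}(\RR^p)$.

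Let $\pi_t$ be the density of $\log Y$ along one of the paths just used for known margins, with score $Bh$. For $a_1, \ldots, a_p \in C_c^\infty(\RR)$ and small $t$, define
\[
  (S_t \phi)(z) = \phi\bigl(z_1 + t a_1(z_1), \ldots, z_p + t a_p(z_p)\bigr) \prod_j \{1 + t a_j'(z_j)\}^{1/2}.
\]
The density $(S_t \sqrt{\pi_t})^2$ has the same copula as $\pi_t$. The $S_t$ are isometries of $L^2(\RR^p)$ that converge strongly to the identity. For $\phi \in W^{1,2}$ we have $(S_t \phi - \phi)/t \to \sum_j (a_j \partial_j \phi + a_j' \phi/2)$ in $L^2$. So these densities form a path, with score
\begin{equation}
\label{E:scores}
  Bh + \sum_j \{ a_j'(\log Y_j) + a_j(\log Y_j) \, \sigma_j \}.
\end{equation}
Let $T_0$ be the linear space of these scores.

Let $g_j \in C_c^\infty((0,\infty))$ satisfy $E[g_j(Y_j)] = 0$, and write $G_j(v) = E[g_j(Y_j) \mid Y_j > v]$. The choice $a_j(\log v) = -G_j(v)/v$ is smooth with compact support. Since $G_j' = G_j - g_j$, the $j$th summand in \eqref{E:scores} becomes
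\[
  M_j g_j = g_j(Y_j) - \frac{G_j(Y_j)}{Y_j} (\sigma_j - 1 + Y_j).
\]
From $(M_j g_j) \pi = \partial_j (a_j \pi)$ we obtain
\begin{equation}
\label{E:GM}
  G_{M_j g_j}(y) = \dot\ell_j(y) \, G_j(y_j).
\end{equation}
By Lemma~\ref{L:B}(a),
\[
  \|M_j g_j\| \lesssim \|g_j\| + \|(1 + 1/Y_j) G_j(Y_j)\| \lesssim \|g_j\|.
\]
The last step is Hardy's inequality. With $u = e^{-v}$, apply it to the representation $G_j(v) = u^{-1} \int_0^u g_j(-\log z) \, dz$ for $u \le 1/2$. For $u > 1/2$, apply it to $G_j(v) = -u^{-1} \int_u^1 g_j(-\log z) \, dz$ and use $v \ge 1 - u$. Thus $M_j$ extends continuously to all centered square-integrable $g_j$. Its values lie in the closure of $T_0$, and \eqref{E:GM} remains valid.

Now let $g \in T$, and put $g_j(Y_j) = E[g \mid Y_j]$ and $g_0 = g - \sum_j M_j g_j$. By \eqref{E:D} and \eqref{E:GM}, $G_{g_0} = -Dg$. This function is homogeneous and vanishes at the $e_j$. By the case of known margins, $g_0$ lies in the closure of $T_0$, and therefore so does $g$.
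\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:kink}]
The link between regularity and differentiability is due to \cite{V91}; see also \cite{HP12}. We give a direct argument.

Let $I(s)$ be the set of indices attaining $m(s) = \max_j w_j s_j$. Since $\ell$ is not differentiable at $w$, there are $j \ne k$ with $H\{s : j, k \in I(s)\} > 0$. Take $h(s) = s_j - s_k$ and $a_l = \int s_l h \, dH$. Then $a_j - a_k = \|h\|_H^2 > 0$, because the pair $(j,k)$ is not comonotone.

The laws $P_t$ of Lemma~\ref{L:B}(c) belong to the model with unknown margins, and
\[
  A_t(w) = \ell_{1+th} \bigl( w_1/(1 + t a_1), \ldots, w_p/(1 + t a_p) \bigr).
\]
The right and left derivatives at $t = 0$ differ by
\[
  \int m(s) \Bigl( \max_{l \in I(s)} a_l - \min_{l \in I(s)} a_l \Bigr) H(ds) > 0.
\]
So $d(b) = \lim_n \sqrt n \{A_{b/\sqrt n}(w) - A(w)\}$, $b \in \RR$, is not differentiable at zero.

Suppose that $\hat A_n(w)$ is regular. Let $(L, Z)$ be a subsequential weak limit of $(\sqrt n \{\hat A_n(w) - A(w)\}, \GG_n Bh)$. By Le Cam's third lemma,
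\[
  E \bigl[ e^{iuL} e^{bZ - b^2 \|Bh\|^2/2} \bigr] = e^{iu \, d(b)} E[e^{iuL}], \qquad u, b \in \RR.
\]
The left side is differentiable in $b$. For small $u \ne 0$ the right side is not, a contradiction.
\end{proof}

\section{Proofs for Section~\ref{S:ridge}}

Let $C_n$ be the empirical distribution function of $\hat U_1, \ldots, \hat U_n$. Then
\begin{equation}
\label{E:psi}
  \hat\mu_k(w) = 1 - \int_0^\infty k e^{-kt} C_n(e^{-tw}) \, dt .
\end{equation}
Accordingly, put $\psi_{k,w} = -\int_0^\infty k e^{-kt} \varphi_{tw} \, dt$. These functions are bounded by $p+1$.

\begin{lemma}[Approximations]
\label{L:approx}
Let $\delta_n = n^{-1/7}$. In the setting of Theorem~\ref{T:main}, the following hold uniformly in $k, l \ge 1$ and $v, w \in \simplex$.

(a) $\sqrt n \{\hat\mu_k(w) - \mu_k(w)\} = \GG_n \psi_{k,w} + O_P(\delta_n) = O_P(1)$.

(b) The sample covariance of $Z_{ik}(v)$ and $Z_{il}(w)$ is $\langle \psi_{k,v}, \psi_{l,w} \rangle + O_P(\delta_n)$.

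(c) $\|\psi_{1,v} - \psi_{1,w}\|^2 \lesssim |v - w|$.
\end{lemma}

\begin{proof}
We treat unknown margins. For known margins the expansion in (a) is exact, and (b) and (c) follow by deleting the marginal terms.

(a) By \eqref{E:psi}, it suffices to show that
\begin{equation}
\label{E:stute}
  \sup_y \bigl| \sqrt n (C_n - C)(e^{-y}) - \GG_n \varphi_y \bigr| = O_P(\delta_n).
\end{equation}
This is a crude form of Stute's representation, and we follow the argument of \cite{S12}. The partial derivative $\dot C_j(u) = C(u) \, y_j \dot\ell_j(y)/(u_j y_j)$ lies in $[0,1]$. By (L) and $C(u) \le \min_k u_k$, its own partial derivatives are almost everywhere $\lesssim (1 + y_j)/(u_j y_j)$. So $\dot C_j$ has Lipschitz constant $\lesssim 1/\varepsilon$ on $\{\varepsilon \le u_j \le 1 - \varepsilon\}$.

Let $\alpha_n$ be the empirical process of the $U_i$, with margins $\alpha_{nj}$. For $n^{-1/2} \le \varepsilon_n \le 1$, Bernstein's inequality on a grid of mesh $1/n$ shows that the oscillation of $\alpha_n$ over distances at most $\varepsilon_n$ is $O_P(\sqrt{\varepsilon_n \log n})$. Let $u^n_j$ be the empirical $u_j$-quantile of $U_{1j}, \ldots, U_{nj}$. Uniformly in $u$, we have $|u^n - u| = O_P(n^{-1/2})$ and hence
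\begin{align*}
  \sqrt n (u^n_j - u_j) &= -\alpha_{nj}(u_j) + O_P(n^{-1/4} \log n), \\
  \sqrt n (C_n - C)(u) &= \alpha_n(u^n) + \sqrt n \{C(u^n) - C(u)\} + O(n^{-1/2}) \\
  &= \alpha_n(u) - \sum_j \bar c_j \, \alpha_{nj}(u_j) + O_P(n^{-1/4} \log n).
\end{align*}
Here $\bar c_j \in [0,1]$ is an average of $\dot C_j$ over points within distance $|u^n - u|$ of $u$. If $n^{-1/3} \le u_j \le 1 - n^{-1/3}$, then $\bar c_j - \dot C_j(u) = O_P(n^{-1/6})$. Otherwise $\alpha_{nj}(u_j) = O_P(n^{-1/6} \sqrt{\log n})$. This proves \eqref{E:stute}.

(b) Condition (L) and $0 \le \dot\ell_j \le 1$ give
\begin{equation}
\label{E:lip}
  y_j |\dot\ell_j(y') - \dot\ell_j(y)| \lesssim |y' - y|.
\end{equation}
By (a), $\|\bar A - A\|_\infty = O_P(n^{-1/2})$. Hence $w_j |\hat\ell_j(w) - \dot\ell_j(w)| = O_P(n^{-1/4})$ uniformly. Up to a term not depending on $i$, the pseudo-value \eqref{E:Z} equals
\[
  -\int_0^\infty k e^{-kt} \Bigl( \ind\{\hat U_i \le e^{-tw}\} - \sum_j \hat c_j \, \ind\{\hat U_{ij} \le e^{-t w_j}\} \Bigr) dt,
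\]
where $\hat c_j = \hat\ell_j(w) e^{-t \{\bar A(w) - w_j\}} \in [0,1]$.

The sample covariance of two of these indicators has the form $C_n(u \wedge u') - C_n(u) C_n(u')$. Replacing $C_n$ by $C$ costs $O_P(n^{-1/2})$ uniformly. Next, the covariance of $\ind\{U_j \le e^{-t w_j}\}$ with any indicator is at most $t w_j$ in absolute value, and
\[
  t w_j \, |\hat c_j - \dot C_j(e^{-tw})| \le (t + t^2) \, O_P(n^{-1/4})
\]
uniformly. Since $\int_0^\infty k e^{-kt} (t + t^2) \, dt \le 3$, replacing $\hat c_j$ by $\dot C_j(e^{-tw})$ costs $O_P(n^{-1/4})$. After these replacements the expression is $\langle \psi_{k,v}, \psi_{l,w} \rangle$.

(c) In the same way, \eqref{E:phi} and \eqref{E:lip} give $E|\varphi_{tv} - \varphi_{tw}| \lesssim (t + t^2) |v - w|$. Integrate over $t$ and use the boundedness of the $\psi_{1,w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Step 1: the regressors span the complement of $T$.} Associate with the regressor \eqref{E:W} the function
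\[
  \psi_{k,v} - \chi_k'(\mu_1(v)) \, \psi_{1,v}, \qquad \text{where } \chi_k'(\mu_1(v)) = \frac{k \{1 + A(v)\}^2}{\{k + A(v)\}^2},
\]
and with $U_{ij} - 1/2$ the function $\psi_{1,e_j}$. Call these functions $c_1, c_2, \ldots$, in the chosen order. They are uniformly bounded. By \eqref{E:D}, for $g \in L^2_0$,
\begin{equation}
\label{E:laplace}
  \langle g, \psi_{k,v} \rangle = \int_0^\infty k \, e^{-\{k + A(v)\} t} \, Dg(tv) \, dt.
\end{equation}
For $g \in T$ this equals $k \, Dg(v)/\{k + A(v)\}^2$. So every $c_m$ is orthogonal to $T$, and
\begin{equation}
\label{E:fw}
  f_w = \{1 + A(w)\}^2 \, \Pi \psi_{1,w}.
\end{equation}

Conversely, let $g \in L^2_0$ be orthogonal to all $c_m$. For rational $v$ put $a = \{1 + A(v)\}^2 \langle g, \psi_{1,v} \rangle$. By \eqref{E:laplace},
\[
  \int_0^\infty e^{-kt} \, e^{-A(v) t} \{Dg(tv) - ta\} \, dt = 0, \qquad k = 1, 2, \ldots
\]
Substituting $z = e^{-t}$ and using the Weierstrass theorem, we get $Dg(tv) = ta$ for all $t$. By continuity, $Dg$ is homogeneous. For known margins, $Dg(e_j) = 4 \langle g, \psi_{1,e_j} \rangle = 0$. For unknown margins, $Dg(e_j) = 0$ because $\varphi_{e_j} = 0$. Hence $g \in T$, and the closed span of the $c_m$ is the orthogonal complement of $T$ in $L^2_0$.

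\emph{Step 2: population coefficients.} Write $q = q_n$, $\lambda = \lambda_n$, $c = (c_1, \ldots, c_q)^\top$ and $\Gamma = E[c c^\top]$. Let $|\cdot|_2$ be the Euclidean norm. For $f \in L^2_0$, the minimizer of $\|f - \beta^\top c\|^2 + \lambda |\beta|_2^2$ is $\beta_f = (\Gamma + \lambda I)^{-1} E[cf]$. Put $Q_n f = \beta_f^\top c$. Then $Q_n$ is linear, and
\begin{equation}
\label{E:Q}
  \|Q_n f\| \le \|f\|, \qquad |\beta_f|_2 \le \lambda^{-1/2} \|f\|, \qquad \|Q_n f\|_\infty \lesssim (q/\lambda)^{1/2} \|f\|.
\end{equation}
Comparing the minimum with the value at a fixed, finitely supported coefficient vector, Step~1 gives $\limsup \|f - Q_n f\| \le \|\Pi f\|$. As $Q_n f$ is orthogonal to $T$, Pythagoras' theorem yields
\begin{equation}
\label{E:Qlim}
  \|f - Q_n f - \Pi f\| \to 0 .
\end{equation}

\emph{Step 3: estimated coefficients.} Let $\bar W$ and $\hat\Gamma$ be the sample mean and covariance matrix of the $W_i$, and let $\hat\rho(w)$ be their sample covariance with $Z_{i1}(w)$. The solution of \eqref{E:ridge} is
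\[
  \hat\beta(w) = (\hat\Gamma + \lambda I)^{-1} \hat\rho(w), \qquad \hat\beta_0(w) = \hat\mu_1(w) - \hat\beta(w)^\top \bar W.
\]
The regressor \eqref{E:W} has sample mean $\hat\mu_k(v) - \chi_k(\hat\mu_1(v))$. On $[0, 3/4]$, the derivatives $\chi_k'$ and $\chi_k''$ are bounded uniformly in $k$. Lemma~\ref{L:approx} therefore shows that all entries of
\[
  \sqrt n \, \bar W - \GG_n c, \qquad \hat\Gamma - \Gamma, \qquad \hat\rho(w) - E[c \psi_{1,w}]
\]
are uniformly $O_P(\delta_n)$. With $\beta(w) = \beta_{\psi_{1,w}}$, we have
\[
  \hat\beta(w) - \beta(w) = (\hat\Gamma + \lambda I)^{-1} \bigl\{ \hat\rho(w) - E[c \psi_{1,w}] - (\hat\Gamma - \Gamma) \beta(w) \bigr\}.
\]
By \eqref{E:Q}, the Euclidean norm of this vector is $O_P(q \lambda^{-3/2} \delta_n)$, uniformly in $w$. Also $|\GG_n c|_2 = O_P(\sqrt q)$. Hence, uniformly in $w$,
\begin{equation}
\label{E:lin}
  \sqrt n \{\hat\beta_0(w) - \mu_1(w)\} = \GG_n (\psi_{1,w} - Q_n \psi_{1,w}) + O_P\bigl( (q/\lambda)^{3/2} \delta_n \bigr).
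\end{equation}
The remainder is $o_P(1)$ by \eqref{E:tuning}, because $3/22 < 1/7$.

\emph{Step 4: weak convergence.} By \eqref{E:Qlim}, the right side of \eqref{E:lin} is $\GG_n \Pi \psi_{1,w} + o_P(1)$ for each $w$. It remains to prove tightness in $\cont(\simplex)$. The process $\GG_n \psi_{1,w}$ has continuous paths and is a bounded linear image of the ordinary empirical process, so it is tight. For the other term, Rosenthal's inequality, \eqref{E:Q} and $q/\lambda = O(n)$ give
\[
  E|\GG_n Q_n f|^{2p} \lesssim \|Q_n f\|^{2p} + n^{1-p} \|Q_n f\|_\infty^{2p-2} \|Q_n f\|^2 = O(1) \, \|f\|^{2p}.
\]
For $f = \psi_{1,v} - \psi_{1,w}$, this is $O(1) \, |v - w|^p$ by Lemma~\ref{L:approx}(c). The simplex has dimension $p - 1$, so Kolmogorov's criterion gives tightness.

The truncation of $\hat\beta_0$ is inactive with probability tending to one. The delta method and \eqref{E:fw} now give the weak convergence and the linear expansion.

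Along a path with score $g$, contiguity preserves tightness, and Le Cam's third lemma shifts the limit of $\sqrt n (\Ar - A)$ by $w \mapsto \langle f_w, g \rangle$. By Theorem~\ref{T:tangent}(i), this shift is $Dg = \lim \sqrt n (A_{1/\sqrt n} - A)$. So $\Ar$ is regular. The efficiency statements follow from Corollary~\ref{C:bound}.

\emph{Step 5: the variance.} The bounds of Step~3 give $|\hat\beta(w)| = O_P(\sqrt{q/\lambda})$. The mean squared residual thus differs from $\|\psi_{1,w} - \hat\beta(w)^\top c\|^2$ by $O_P(\delta_n q/\lambda)$. Moreover, $\|\{\hat\beta(w) - \beta(w)\}^\top c\| = o_P(1)$. Both estimates are uniform in $w$. Finally, \eqref{E:Qlim} holds uniformly on the compact set $\{\psi_{1,w} : w \in \simplex\}$, because the $Q_n$ are contractions. The claim follows from \eqref{E:fw}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:shape}]
Let $\mathcal{L}$ be the closure in $\cont(\simplex)$ of $\{Dg : g \in T_0\}$. Suppose that a finite signed measure $\nu$ annihilates $\mathcal{L}$. Then $\int f_w \, \nu(dw)$ belongs to $T$ and is orthogonal to $T_0$, so it is zero. Hence $\int \etaeff \, d\nu = 0$ almost surely. By separability and the Hahn--Banach theorem, $\mathcal{L}$ is the common kernel of countably many such $\nu$. Therefore $\etaeff \in \mathcal{L}$ almost surely.

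Let $d_n(z)$ be the distance from $z \in \cont(\simplex)$ to $\sqrt n (\Aset - A)$. The functions $d_n$ are $1$-Lipschitz, and by Theorem~\ref{T:tangent} they tend to zero on $\mathcal{L}$. The extended continuous mapping theorem gives $d_n(\sqrt n (\Ar - A)) = o_P(1)$, which is the first claim. Regularity carries over to $\hat A_n$ by contiguity.
\end{proof}

\section{Proofs for Section~\ref{S:comp}}

\begin{proof}[Proof of Proposition~\ref{P:strict}]
Since $v \le \ell(y \vee v e_j) \le \ell(y) + v$, we have
\[
  P(Y_j \le v \mid Y > y) \le v, \qquad P(Y_j > v \mid Y > y) \le e^{\ell(y) - v}.
\]
So $E[\,|\log Y_j| \mid Y > y] \lesssim \log(2 + |y|)$. By \eqref{E:D}, $Df(tw) = O(\log t)$ as $t \to \infty$. If $\|\Pi f\| = \|f\|$, then $f \in T$. As $f$ is also a gradient,
\[
  \|f\|^2 = Df(w) = Df(tw)/t \to 0,
\]
contradicting $f \ne 0$.

The growth condition holds for the OLS-estimator because $|\log \xi(w)| \le \log p + \sum_j |\log Y_j|$. For the rank-based CFG-estimator, the additional terms in \eqref{E:ray} are bounded by
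\[
  \int_0^\infty \bigl| \ind\{Y_j \ge t\} - e^{-t} \bigr| \, \frac{dt}{t} \lesssim 1 + |\log Y_j| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Sigma}]
A comonotone pair satisfies $Y_j = Y_k$, which makes $\Sigma$ singular. Conversely, suppose that there is no such pair and that $a^\top \Sigma a = 0$. Then $z \mapsto a^\top z$ is constant on the support $\mathcal{S}$ of $\log Y$.

The set $\mathcal{S}$ is invariant under translation by multiples of $\1$, by Lemma~\ref{L:B}(c) with $h \equiv 1$. It is also closed under minima, since the minimum of two independent copies of $Y$ has the law of $Y/2$.

Fix $x \in \mathcal{S}$, and write $j \preceq k$ if $z_j - x_j \le z_k - x_k$ for all $z \in \mathcal{S}$. If $j \preceq k \preceq j$, then $Y_j/Y_k$ is constant. The constant is one because the margins agree, so $j = k$. Thus $\preceq$ is a partial order.

Fix $j$. For each $k$ with $j \not\preceq k$, translation invariance provides $z^k \in \mathcal{S}$ with $z^k_k - x_k < 0 < z^k_j - x_j$. The minimum of $x + t\1$ and all these $z^k$ lies in $\mathcal{S}$. For small $|t|$, its $l$th coordinate is $x_l + t$ if $j \preceq l$, and does not depend on $t$ otherwise. Hence $\sum_{l : j \preceq l} a_l = 0$ for every $j$. If $a \ne 0$, this fails for any $j$ that is maximal among the indices with $a_j \ne 0$. So $a = 0$.
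\end{proof}

\end{document}
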